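\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hardy}{\mathcal{H}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ch}{Ch}

\title{\textbf{Cut Loci of Projective Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
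\noindent We determine the complex submanifolds of projective space on which the cut locus of every point is the orthogonal hyperplane section. They are the Hermitian symmetric spaces of compact type. For flag manifolds, a Jacobi field computation gives this for every invariant K\"ahler metric, and settles a conjecture of Loi, Mossa and Zuddas. In general, we show that a moment map identifies the complement of the cut locus with a twisted cotangent bundle. This forces all rational curves to be free, and a recent theorem of Jiang and Li leads back to flag manifolds.
\end{abstract}

\section{Introduction}

The geodesics of the Fubini--Study metric on $\P^N$ are the curves
\[ t \, \longmapsto \, [\, \cos t \cdot x + \sin t \cdot v \,], \qquad x, v \in \C^{N+1} \text{ orthonormal}. \]
Such a curve is a shortest path until $t = \pi/2$, and no longer. At that moment it enters the hyperplane $x^\perp$. Hence the cut locus of a point is a hyperplane, and its complement is an affine chart. We ask which projective manifolds behave in this way.

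Let $X$ be a compact connected complex manifold of dimension $n \geq 1$, and let $\iota: X \to \P^N$ be a holomorphic immersion. We give $X$ the induced K\"ahler metric. A point $p \in X$ has a cut locus $\Cut_p \subset X$. It also has a hyperplane section
\begin{equation} \label{eq:polar} H_p \, = \, \{ x \in X \, : \, \iota(x) \perp \iota(p) \}, \end{equation}
which is the trace on $X$ of its cut locus in $\P^N$. Geodesics of $X$ are rarely geodesics of $\P^N$, so there is no evident reason for the two sets to agree. Tasaki \cite{Tasaki} proved that they do agree on Hermitian symmetric spaces of compact type. Our main result is the converse.

\begin{theorem} \label{thm:main}
Let $X$ be a compact connected complex manifold, immersed in $\P^N$ and equipped with the induced metric. The following are equivalent:
\begin{enumerate}
\item $\Cut_p = H_p$ for every $p \in X$,
\item $X$ is a Hermitian symmetric space of compact type.
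\end{enumerate}
\end{theorem}

The set $H_p$ depends only on the metric. Indeed, Calabi \cite{Calabi} attached to each point $p$ of a real analytic K\"ahler manifold a canonical K\"ahler potential, the \emph{diastasis} $D_p$, and \eqref{eq:polar} is where it blows up. This description also applies to flag manifolds, that is, to compact simply connected homogeneous K\"ahler manifolds, whose K\"ahler class need not be rational.

\begin{definition}
The \emph{polar divisor} of $p$ is the set $H_p$ on which $D_p = +\infty$.
\end{definition}

Loi, Mossa and Zuddas \cite{LMZ} compared three open sets around a point: the domain of the diastasis, the domain of the Bochner coordinates, and the complement of the cut locus. They conjectured that a flag manifold on which these coincide is Hermitian symmetric. We show that a single inclusion suffices.

\begin{theorem} \label{thm:flag}
Let $X$ be a flag manifold with any invariant K\"ahler metric, and let $p \in X$. If $\Cut_p \subseteq H_p$, then $X$ is a Hermitian symmetric space.
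\end{theorem}

The smallest case already shows what goes wrong, and we return to it below.

\begin{example}
\end{example}
\end{document}
```

```latex
\docum```

**The block above is incomplete. The full paper follows.**

```latex
\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{defin```

**Complete source:**

```latex
\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
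\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Hardy}{\mathcal{H}}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Ch}{Ch}

\title{\textbf{Cut Loci of Projective Manifolds}}
\author{}
\date{}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the complex submanifolds of projective space on which the cut locus of every point is the orthogonal hyperplane section. They are the Hermitian symmetric spaces of compact type. For flag manifolds, a Jacobi field computation gives this for every invariant K\"ahler metric, and settles a conjecture of Loi, Mossa and Zuddas. In general, we show that a moment map identifies the complement of the cut locus with a twisted cotangent bundle. This forces all rational curves to be free, and a recent theorem of Jiang and Li leads back to flag manifolds.
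\end{abstract}

\section{Introduction}

The geodesics of the Fubini--Study metric on $\P^N$ are the curves
\[ t \, \longmapsto \, [\, \cos t \cdot x + \sin t \cdot v \,], \qquad x, v \in \C^{N+1} \text{ orthonormal}. \]
Such a curve is a shortest path until $t = \pi/2$, and no longer. At that moment it enters the hyperplane $x^\perp$. Hence the cut locus of a point is a hyperplane, and its complement is an affine chart. We ask which projective manifolds behave in this way.

Let $X$ be a compact connected complex manifold of dimension $n \geq 1$, and let $\iota: X \to \P^N$ be a holomorphic immersion. We give $X$ the induced K\"ahler metric. A point $p \in X$ has a cut locus $\Cut_p \subset X$. It also has a hyperplane section
\begin{equation} \label{eq:polar} H_p \, = \, \{ x \in X \, : \, \iota(x) \perp \iota(p) \}, \end{equation}
which is the trace on $X$ of its cut locus in $\P^N$. Geodesics of $X$ are rarely geodesics of $\P^N$, so there is no evident reason for the two sets to agree. Tasaki \cite{Tasaki} proved that they do agree on Hermitian symmetric spaces of compact type. Our main result is the converse.

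\begin{theorem} \label{thm:main}
Let $X$ be a compact connected complex manifold, holomorphically immersed in $\P^N$ and equipped with the induced metric. The following are equivalent:
\begin{enumerate}
\item $\Cut_p = H_p$ for every $p \in X$,
\item $X$ is a Hermitian symmetric space of compact type.
\end{enumerate}
\end{theorem}

The set $H_p$ depends only on the metric. Indeed, Calabi \cite{Calabi} attached to each point $p$ of a real analytic K\"ahler manifold a canonical K\"ahler potential, the \emph{diastasis} $D_p$, and \eqref{eq:polar} is where it blows up. This description also applies to flag manifolds, that is, to compact simply connected homogeneous K\"ahler manifolds, whose K\"ahler class need not be rational.

\begin{definition}
The \emph{polar divisor} of $p$ is the set $H_p$ on which $D_p = +\infty$.
\end{definition}

Loi, Mossa and Zuddas \cite{LMZ} compared three open sets around a point: the domain of the diastasis, the domain of the Bochner coordinates, and the complement of the cut locus. They conjectured that a flag manifold on which these coincide is Hermitian symmetric. We show that a single inclusion suffices.

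\begin{theorem} \label{thm:flag}
Let $X$ be a flag manifold with any invariant K\"ahler metric, and let $p \in X$. If $\Cut_p \subseteq H_p$, then $X$ is a Hermitian symmetric space.
\end{theorem}

The smallest non-symmetric flag manifold already shows what goes wrong.

\begin{example} \label{ex:F3}
Let $X = SU(3)/T$ carry its K\"ahler--Einstein metric, and let $p$ be the base point. Its polar divisor is $H_p = \{ gp : g_{11} g_{33} = 0 \}$. Consider the matrices
\[ M \, = \, \begin{pmatrix} 0 & -1 & i\epsilon \\ 1 & 0 & -\epsilon \\ i\epsilon & \epsilon & 0 \end{pmatrix}, \qquad M' \, = \, \begin{pmatrix} 0 & 0 & i\epsilon \\ 0 & 0 & 0 \\ i\epsilon & 0 & 0 \end{pmatrix}. \]
With $g(t) = e^{tM} e^{-tM'/2}$, the curve $g(t)p$ is a geodesic. For $\epsilon = 0$ we have $g_{11} = \cos t$ and $g_{33} = 1$, so it reaches $H_p$ at time $\pi/2$. For small real $\epsilon$ one finds
\[ \Imag g_{11}(\pi/2) \, = \, ( 1 - \pi/4 ) \, \epsilon^2 + O(\epsilon^3). \]
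These nearby geodesics pass by $H_p$ at a distance of order $\epsilon^2$, and they stop minimizing without touching it.
\end{example}

To derive Theorem \ref{thm:main} from Theorem \ref{thm:flag}, we must produce isometries on a manifold which is not assumed to have any. For this we use an algebraic moment map $\mu$, whose restrictions to the charts $X \setminus H_p$ are the Bochner coordinates. Along the way we invoke the theorem of Jiang and Li \cite{JL}, at present a preprint, that convex rationally connected varieties are homogeneous. The proof of Theorem \ref{thm:flag} does not depend on it.

\paragraph{Related work.} The cut locus of a Grassmannian was described by Wong \cite{Wong}. Berceanu \cite{Berceanu} interpreted the equality $\Cut_p = H_p$ on symmetric spaces as the orthogonality of coherent states. The map $\mu$ is a standard tool for K\"ahler--Einstein submanifolds of $\P^N$, which are conjectured to be homogeneous. Lee \cite{Lee} uses it to prove that conjecture for threefolds. Our methods give a topological reformulation in all dimensions (Corollary \ref{cor:KE}), but they do not settle it.

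The target of $\mu$ is a canonical extension in the sense of Greb and Wong \cite{GW}. That paper and \cite{HP} study the expected relation between affineness of this space and positivity of the tangent bundle. Proposition \ref{prop:free} proves the part that we need. Its variational argument is in the tradition of the extremal discs of Lempert \cite{Lempert} and Poletsky \cite{Poletsky}, and of Donaldson's discs in twisted cotangent bundles \cite{Donaldson}.

\paragraph{Outline.} Section \ref{sec:prelim} sets up notation and states the results that we quote. Section \ref{sec:flag} proves Theorem \ref{thm:flag}. In Section \ref{sec:moment} we show that $\mu$ is an isomorphism whenever cut loci are polar divisors. Section \ref{sec:curves} deduces that $X$ is homogeneous and completes the proof of Theorem \ref{thm:main}.

\section{K\"ahler preliminaries} \label{sec:prelim}

We refer to \cite{Sakai} for cut loci, to \cite[Chapter 8]{Besse} for flag manifolds, and to \cite{KS} for sheaves.

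On a compact Riemannian manifold, the \emph{cut time} $c(v)$ of a unit vector $v \in T_pX$ is the last time at which $t \mapsto \exp_p(tv)$ is minimizing. It is a continuous function on the unit tangent bundle. The points $\exp_p(c(v)v)$ form $\Cut_p$, and $\exp_p$ maps $\{ tv : 0 \leq t < c(v) \}$ diffeomorphically onto $X \setminus \Cut_p$. If two distinct unit speed geodesics from $p$ meet at time $t > 0$, then their cut times are at most $t$.

Let $\iota = (\iota_0 : \cdots : \iota_N)$ be our immersion and let $L = \iota^* \mathcal{O}(1)$. We write $\overline{X}$ for $X$ with the conjugate complex structure. The kernel
\[ K(x,y) \, = \, \iota_0(x) \overline{\iota_0(y)} + \cdots + \iota_N(x) \overline{\iota_N(y)} \]
is a holomorphic section of the ample line bundle $L \boxtimes \overline{L}$. Therefore
\[ U \, = \, \{ (x,y) \in X \times \overline{X} \, : \, K(x,y) \neq 0 \} \]
is a smooth affine variety. It contains the diagonal $\Delta$. The diastasis is the function
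\[ D(x,y) \, = \, D_y(x) \, = \, - \log \frac{|K(x,y)|^2}{K(x,x) K(y,y)} \qquad \text{on } U. \]

The \emph{twisted cotangent bundle} $Z \to X$ consists of the $1$-jets of nonvanishing local sections of $L$, up to scaling. A local frame $e$ of $L$ identifies $Z$ with $T^*X$, by sending the jet of $\phi \cdot e$ to $\xi = d \log \phi$. For another frame $te$ we have
\begin{equation} \label{eq:transition} \xi_e \, = \, \xi_{te} + d \log t. \end{equation}
Hence $Z$ is an affine bundle modelled on $T^*X$, and $d\xi \wedge dx = \sum_i d\xi_i \wedge dx_i$ is a global holomorphic symplectic form on it. Our \emph{moment map} is the morphism
\begin{equation} \label{eq:mu} \mu : U \to Z, \qquad (x,y) \, \longmapsto \, \big( x, \, \partial_x \log K(x,y) \big). \end{equation}
The map $\varsigma(x) = \mu(x,x)$ is a smooth section of $Z$, and $\mu(x,y) - \varsigma(x) = -\partial_x D(x,y)$.

\begin{example}
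On $\P^n$, use holomorphic affine coordinates $x$ on $X$ and $y$ on $\overline{X}$. Then $K = 1 + x \cdot y$ and $\xi = y/(1 + x \cdot y)$. The inverse is $y = \xi/(1 - x \cdot \xi)$.
\end{example}

A flag manifold is an orbit $X = G \cdot p$ of a simply connected compact Lie group $G$, where $p$ corresponds to a dominant real weight $\lambda$ of a maximal torus $T$. Let $R$ be the set of roots and put $R_\lambda = \{ \alpha \in R : (\lambda,\alpha) > 0 \}$. We call the simple roots in $R_\lambda$ \emph{marked}. The tangent space at $p$ is
\[ \m \, = \, \bigoplus_{\alpha \in R_\lambda} \m_\alpha, \qquad \m_\alpha \, = \, \mathfrak{g} \cap (\mathfrak{g}_\alpha \oplus \mathfrak{g}_{-\alpha}). \]
Fix an invariant inner product $Q$ on $\mathfrak{g}$. The invariant K\"ahler metrics are $Q(I \, \cdot \, , \cdot)$, where $I$ multiplies $\m_\alpha$ by $(\lambda,\alpha)$. Their K\"ahler forms are positive combinations of the Fubini--Study forms pulled back from the fundamental representations of the marked roots. If $v_\alpha$ is a unit highest weight vector of such a representation and $h_\alpha(g) = \langle g v_\alpha, v_\alpha \rangle$, then $D_p$ is the same combination of the functions $-\log |h_\alpha|^2$. Thus
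\begin{equation} \label{eq:flagpolar} H_p \, = \, \{ gp \, : \, h_\alpha(g) = 0 \text{ for some marked root } \alpha \}. \end{equation}
Every curve in $X$ can be written as $g(t)p$ with $\Omega = g^{-1} \dot{g} \in \m$. It is a geodesic exactly when
\begin{equation} \label{eq:euler} I \dot{\Omega} = [I\Omega, \Omega], \quad \text{or equivalently,} \quad \Ad_{g}(I\Omega) \text{ is constant}. \end{equation}
A vector field $g(t) \cdot \delta(t)$ along the curve has covariant derivative $g \cdot (\dot{\delta} + \Lambda \delta)$, where
\begin{equation} \label{eq:nomizu} 2 I \Lambda \delta \, = \, I [\Omega,\delta]_\m + [\Omega, I\delta]_\m + [\delta, I\Omega]_\m. \end{equation}
This is Nomizu's formula \cite[Chapter X]{KN}.

We shall quote two further theorems. In the first, $\Ch(\mathcal{F}) \subset T^*Y$ is the characteristic variety of a perverse sheaf $\mathcal{F}$, and $\phi_t$ denotes vanishing cycles.

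\begin{theorem} \label{thm:sheaves}
Let $f$ be a nonzero regular function on a smooth variety $Y$. Let $\mathcal{F}$ be the extension by zero of the constant sheaf on $\{ f \neq 0 \}$, which is perverse up to a shift.
\begin{enumerate}
\item {\rm (Ginzburg \cite[\S 3]{Ginzburg})} If $z_i \to z$ in $Y$, $s_i \to 0$ in $\C$, and $s_i \, d \log f(z_i) \to \zeta$, then $(z,\zeta) \in \Ch(\mathcal{F})$.
\item {\rm (Massey \cite{Massey})} If $t$ is holomorphic near $z$, $t(z) = 0$ and $(z, d_z t) \in \Ch(\mathcal{F})$, then $\phi_t \mathcal{F}$ does not vanish identically near $z$.
\end{enumerate}
\end{theorem}

A map $f: \P^1 \to X$ is \emph{free} if $f^*T_X$ is globally generated, and $X$ is \emph{convex} if all such maps are free.

\begin{theorem}[Jiang--Li {\cite[Theorem 37.1]{JL}}] \label{thm:JL}
A smooth complex projective variety which is convex and rationally connected is a rational homogeneous space.
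\end{theorem}

\section{Geodesics on flag manifolds} \label{sec:flag}

Throughout this section, $X$ is a flag manifold. We first locate the configuration of roots behind Example \ref{ex:F3}.

\begin{lemma} \label{lem:roots}
If $X$ is not Hermitian symmetric, then there are a marked root $\alpha$ and a root $\beta \in R_\lambda$ such that $\beta + \alpha$ is a root, while $\beta - \alpha$ and $\beta + 2\alpha$ are not.
\end{lemma}
\begin{proof}
We may assume that $G$ is simple. Suppose that some marked root $\alpha$ is long, where all roots count as long in the simply laced case. Then the $\alpha$-string through a root $\beta \neq \pm \alpha$ has at most two elements. So it suffices to find $\beta \in R_\lambda$ with $\beta + \alpha \in R$. If there is none, then $\mathfrak{g}_\alpha$ lies in the center of $\mathfrak{u} = \bigoplus_{\beta \in R_\lambda} \mathfrak{g}_\beta$. This center is a module for the Levi subalgebra. A highest weight vector in it is killed by all positive root vectors, so the center is the irreducible module containing the highest root space. Hence $\alpha$ is the only marked root, and it has coefficient one in the highest root. Then $X$ is Hermitian symmetric.

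Now suppose that all marked roots are short. We number simple roots as in Bourbaki. In types $B_r$ and $G_2$, and in type $C_r$ with only $\alpha_1$ marked, $X$ is biholomorphic to $SO(2r+2)/U(r+1)$, to the quadric $Q^5$, and to $\P^{2r-1}$ respectively. The $G$-invariant K\"ahler metric is unique up to scaling, so it is the symmetric one. In type $C_r$ with a marked root $\alpha = e_i - e_{i+1}$, $i \geq 2$, we take $\beta = e_1 + e_{i+1}$. In type $F_4$, we take $\beta = \frac{1}{2}(1,1,1,-1)$ for $\alpha = (0,0,0,1)$, and $\beta = \frac{1}{2}(1,1,1,1)$ for $\alpha = \frac{1}{2}(1,-1,-1,-1)$.
\end{proof}

Fix such $\alpha$ and $\beta$, and put $a = (\lambda,\alpha) > 0$ and $b = (\lambda,\beta) > 0$. The copy of $\mathfrak{su}(2)$ belonging to $\alpha$ acts on $\n = \m_\beta \oplus \m_{\beta+\alpha} \simeq \C^2$ by its standard representation. We choose $A \in \m_\alpha$ and $Q$-unitary coordinates on $\n$ in which
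\[ \ad_A|_\n \, = \, S \, = \, \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \qquad I|_\n \, = \, \begin{pmatrix} b & 0 \\ 0 & a+b \end{pmatrix}. \]
By \eqref{eq:euler}, $\gamma(t) = e^{tA}p$ is a geodesic. Along it $h_\alpha = \cos t$, and the other functions in \eqref{eq:flagpolar} equal $1$. So $\gamma$ first meets $H_p$ at $q = \gamma(\pi/2)$, and $H_p$ is a smooth complex hypersurface near $q$. The torus $T$ fixes $q$ and preserves $H_p$. We identify $T_{\gamma(t)}X$ with $\m$ by means of $e^{tA}$. The tangent space $T_qH_p$ is a $T$-invariant complex hyperplane which does not contain $A$, so it is $\m_\alpha^\perp$.

For $v \in \n$, let $\gamma_\epsilon$ be the geodesic from $p$ with initial velocity $A + \epsilon v$. Let $J$ be the Jacobi field of this variation, and let $J'$ be its covariant derivative.

\begin{lemma} \label{lem:jacobi}
The fields $J$ and $J'$ take values in $\n$. For a suitable $v$, their first coordinates satisfy $\Imag \big( J_1 \overline{J'_1} \big) \neq 0$ at $t = \pi/2$.
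\end{lemma}
\begin{proof}
To first order in $\epsilon$, write $g = e^{tA} e^{\epsilon \delta}$ and $I\Omega = aA + \epsilon m$, with $\delta(0) = 0$ and $m(0) = Iv$. Then $m = I(\dot{\delta} + [A,\delta])$, and \eqref{eq:euler} gives $\dot{m} = [m,A] + a[A,I^{-1}m]$. This linear system preserves $\n$. Hence $J = \delta$ and $m$ lie in $\n$, and
\begin{equation} \label{eq:linear} \dot{m}_1 \, = \, \frac{b}{a+b} \, m_2, \qquad \dot{m}_2 \, = \, \frac{a-b}{b} \, m_1. \end{equation}
On $\n$, formula \eqref{eq:nomizu} reads $2I\Lambda = IS + SI - aS = 2bS$. Therefore $J'$ lies in $\n$, and $bJ_1' = b(\dot{\delta}_1 - \delta_2) = m_1$. The conservation law in \eqref{eq:euler} linearizes to $m(t) - aS\delta(t) = e^{-tS}m(0)$. At $t = \pi/2$, its second coordinate says that
\begin{equation} \label{eq:endpoint} a J_1(\pi/2) \, = \, m_2(\pi/2) + m_1(0). \end{equation}

Put $\sigma = (b-a)/(a+b) \in (-1,1)$, so that $b/(a+b) = (1+\sigma)/2$ and $\ddot{m}_1 = -\sigma m_1$. We choose $v$ such that $m(\pi/2) = (1,i)$. Solving \eqref{eq:linear} backwards gives
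\[ m_1(0) \, = \, \cos \frac{\pi \sqrt{\sigma}}{2} - i F(\sigma), \qquad F(\sigma) \, = \, \frac{1+\sigma}{2\sqrt{\sigma}} \sin \frac{\pi \sqrt{\sigma}}{2} \, = \, \frac{\pi}{4} (1+\sigma) \prod_{j \geq 1} \Big( 1 - \frac{\sigma}{4j^2} \Big). \]
By \eqref{eq:endpoint}, we have $ab \, \Imag \big( J_1 \overline{J_1'} \big) = 1 - F(\sigma)$ at $t = \pi/2$. On $(-1,1)$ the function $F$ is positive, and
\[ \frac{F'(\sigma)}{F(\sigma)} \, = \, \frac{1}{1+\sigma} - \sum_{j \geq 1} \frac{1}{4j^2 - \sigma} \, > \, \frac{1}{2} - \sum_{j \geq 1} \frac{1}{4j^2-1} \, = \, 0. \]
Hence $F(\sigma) < F(1) = 1$.
\end{proof}

\begin{example}
In Example \ref{ex:F3} we have $a = b$ and $\sigma = 0$. The constant $1 - \pi/4$ found there is $1 - F(0)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Suppose that $\Cut_p \subseteq H_p$ and that $X$ is not Hermitian symmetric. Take $\alpha, \beta$ from Lemma \ref{lem:roots} and $v$ from Lemma \ref{lem:jacobi}. The geodesic $e^{-tA}p$ also reaches $q$ at time $\pi/2$, and $\gamma$ avoids $H_p$ before that time. So $q$ is the cut point of $\gamma$. The cut points $\gamma_\epsilon(t_\epsilon)$ lie in $H_p$, and $t_\epsilon \to \pi/2$ by continuity of the cut time. Since $J(\pi/2)$ is tangent to $H_p$ and $A$ is not, in fact $t_\epsilon = \pi/2 + O(\epsilon^2)$. In normal coordinates at $q$, the position and velocity of $\gamma_\epsilon$ at time $t_\epsilon$ are thus
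\[ z \, = \, \epsilon J + O(\epsilon^2), \qquad \dot{z} \, = \, A + \epsilon J' + O(\epsilon^2), \]
with $J$ and $J'$ evaluated at $\pi/2$.

The second fundamental form of $H_p$ at $q$ is a complex bilinear, $T$-equivariant map with values in $\m_\alpha$. It vanishes, because the simple root $\alpha$ is not a sum of two positive roots. As $z \in H_p$, the $\m_\alpha$-component of $z$ is $O(\epsilon^3)$.

The roots $\beta$ and $\beta + \alpha$ are linearly independent. So there is a Killing field $Y$ coming from $T$ whose linearization at $q$ acts on $\n$ by ${\rm diag}(i,0)$. In normal coordinates, $Y$ is linear and preserves each summand of $\m$. The inner product of $Y$ with $\dot{\gamma}_\epsilon$ is constant along $\gamma_\epsilon$, and $Y(p) = 0$. The metric is Euclidean up to $O(|z|^2)$, so
\[ 0 \, = \, \langle A, Yz \rangle + \epsilon^2 \langle J', YJ \rangle + O(\epsilon^3) \, = \, - \epsilon^2 \, b \, \Imag \big( J_1 \overline{J_1'} \big) + O(\epsilon^3). \]
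This contradicts Lemma \ref{lem:jacobi}.
\end{proof}

\section{Moment maps} \label{sec:moment}

We return to an arbitrary immersion $\iota: X \to \P^N$. Our aim is to show that the map $\mu$ in \eqref{eq:mu} is an isomorphism if $\Cut_p = H_p$ for all $p$. Geodesics enter through the following topological property.

\begin{definition}
The variety $U$ is \emph{tame} if there are a locally trivial bundle of pairs $(P,P^\circ) \to X$, with $P$ compact Hausdorff and $P^\circ \subset P$ open, and a continuous map $E: P \to X \times \overline{X}$ over the first factor which maps $P^\circ$ homeomorphically onto $U$.
\end{definition}

\begin{example} \label{ex:tame}
Suppose that $\Cut_p = H_p$ for all $p$. Let $P$ and $P^\circ$ be the closed and open unit disc bundles in $TX$. For a unit vector $v \in T_pX$ and $0 \leq t \leq 1$, put $E(tv) = (p, \exp_p(t \, c(v) v))$. This map is continuous because $c$ is. It restricts to a bijection from $P^\circ = E^{-1}(U)$ to $U$, which is proper and hence a homeomorphism. So $U$ is tame.
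\end{example}

\begin{proposition} \label{prop:finite}
If $U$ is tame, then $\mu$ is finite and surjective, and there is a constant $C$ with
\begin{equation} \label{eq:compare} C^{-1} (1 + |d_x D|) \, \leq \, 1 + |d_y D| \, \leq \, C (1 + |d_x D|) \qquad \text{on } U. \end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal{F}$ and $\mathcal{G}$ be the extensions by zero of the constant sheaves on $U$ and $P^\circ$. Since $E$ is proper, we have $\mathcal{F} = RE_* \mathcal{G}$. Let $t$ be a local holomorphic function on $X$ with $dt \neq 0$. Locally over $X$, the sheaf $\mathcal{G}$ is pulled back from the fiber of $P$, so $\phi_t \mathcal{G} = 0$. Vanishing cycles commute with proper direct images, by proper base change. Hence $\phi_t \mathcal{F} = 0$. By point 2 of Theorem \ref{thm:sheaves}, $\Ch(\mathcal{F})$ contains no covector $(\xi,0) \in T^*X \times T^*\overline{X}$ with $\xi \neq 0$.

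In local frames, write $d \log K = (\xi,\eta)$. Up to bounded terms and constant factors, $|\xi|$ and $|\eta|$ are $|d_xD|$ and $|d_yD|$. If the first inequality in \eqref{eq:compare} fails, then $|\xi_i|/(1 + |\eta_i|) \to \infty$ along a sequence which converges in $X \times \overline{X}$. Point 1 of Theorem \ref{thm:sheaves}, applied to a subsequence with $s_i = 1/|\xi_i|$, produces a covector of the forbidden kind. The second inequality follows from the symmetry of $D$.

The \L{}ojasiewicz inequality $|dK| \geq c \, |K|^\vartheta$, with $\vartheta < 1$, shows that $|\xi| + |\eta| \to \infty$ as $K \to 0$. By \eqref{eq:compare}, we get $|d_xD| \to \infty$. Thus $\mu$ is proper. Its fibers are compact subvarieties of an affine variety, so $\mu$ is finite. It is surjective because $\dim U = \dim Z$.
\end{proof}

\begin{proposition} \label{prop:iso}
If $\Cut_p = H_p$ for all $p$, then $\mu: U \to Z$ is an isomorphism.
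\end{proposition}
\begin{proof}
By Example \ref{ex:tame} and Proposition \ref{prop:finite}, $\mu$ is finite and surjective. As $Z$ is smooth, it suffices to show that $\deg \mu = 1$. Let $\Theta \in H_c^{2n}(Z,\mathbb{Z})$ be the Poincar\'e dual of the section $\varsigma$. By Example \ref{ex:tame}, $U$ retracts by deformation onto $\Delta$. Hence $\mu^*\Theta$ is Poincar\'e dual to $k [\Delta]$ for some integer $k$. The diagonal meets each fiber of either projection once and transversally. So the integrals of $\mu^*\Theta$ over both kinds of fibers of $U$ equal $\pm k$.

On a general fiber $\{ x = {\rm const} \}$, the integral is $\pm \deg \mu$. On a fiber $\{ y = {\rm const} \}$, it counts the zeros of $\mu - \varsigma = -\partial D_y$ with signs. The function $D_y$ is an exhaustion of $X \setminus H_y$, and its critical set is compact because $\mu$ is proper. By the Poincar\'e--Hopf theorem, the count is $\pm \chi(X \setminus H_y)$. This is $\pm 1$, since $X \setminus \Cut_y$ is contractible.
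\end{proof}

Contractibility of the charts $X \setminus H_p$ would not have been enough by itself.

\begin{example}
Let $X \subset \P^1 \times \P^2$ be the blow-up of $\P^2$ at $(0:0:1)$, in the Segre embedding. Each $H_p$ is the union of a fiber and a section of $X \to \P^1$, so $X \setminus H_p \simeq \C^2$ for all $p$. In affine coordinates,
\[ K \, = \, (1 + x_1y_1)(1 + x_1y_1 + x_2y_2). \]
At $x = (1,1)$, the moment map sends the whole curve $y_2 = -2(1+y_1)$ to $\xi = (0,2)$. Hence $\mu$ is not finite, and $U$ is not tame.
\end{example}

\section{Rational curves} \label{sec:curves}

When $\mu$ is an isomorphism, $Z$ is an affine variety and each $X \setminus H_p$ is an affine space. We now turn these two facts into a statement about rational curves.

\begin{proposition} \label{prop:free}
Suppose that $Z$ is affine and that $X \setminus H_p$ is isomorphic to $\C^n$ as a variety, for all $p$. Then $X$ is convex.
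\end{proposition}

The idea is that a curve which is not free yields holomorphic discs in $T^*X$ with bounded boundary and very distant center. We transport such discs to $Z$ by minimizing an energy, and there they violate the maximum principle.

Fix a chart $V = X \setminus H_p \simeq \C^n$ with coordinates $x$, and let $\kappa = K(\cdot,p)$. The frame $\kappa$ gives coordinates $w = (x,\xi)$ on $Z|_V \simeq \C^{2n}$. Fix generators $g_1, \ldots, g_m$ of the coordinate ring of $Z$. They are polynomials in $w$. Our first lemma is a variant of Gromov's localization of sprays \cite{Gromov}.

\begin{lemma} \label{lem:local}
There is an integer $k$ with the following property. Let $u$ be a holomorphic map from a complex manifold to $Z$, and let $B \not\equiv 0$ be a holomorphic function with the same divisor as $u^*\kappa$. Then $B^k w(u)$ is holomorphic. For every holomorphic map $h$ to $\C^{2n}$, there is a holomorphic map $\tilde{u}$ to $Z$ with $w(\tilde{u}) = w(u) + B^k h$, and $\tilde{u}^*\kappa$ again has the divisor of $B$.
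\end{lemma}
\begin{proof}
Cover $Z$ by the affine open sets $Z_j = \{ \iota_j \neq 0 \}$, and put $t = \kappa/\iota_j \in \C[Z_j]$. The coordinates $w$ lie in $\C[Z_j][1/t]$, so $t^k w$ is regular for large $k$. Let $\Phi$ be one of the polynomials $g_1, \ldots, g_m, 1/t$ in $w$. By Taylor's formula, for large $k$,
\[ \Phi(w + t^k h) - \Phi(w) \, \in \, t \cdot \C[Z_j][h]. \]
On $u^{-1}(Z_j)$, the function $B$ is a unit times $t(u)$. Therefore $\Phi(\tilde{u}) - \Phi(u)$ extends holomorphically, and vanishes on $\{ B = 0 \}$. For $\Phi = g_i$ this shows that $\tilde{u}$ extends, and agrees with $u$ on $\{ B = 0 \}$. For $\Phi = 1/t$ it shows that $t(\tilde{u})/t(u)$ is a unit near that set.
\end{proof}

Let $\D$ be the unit disc and let $\Hardy^2$ be its Hardy space. We write $\oint$ for the mean value over the unit circle. Fix an integer $d$. By a \emph{disc} we mean a holomorphic map $u: \D \to Z$ such that
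\begin{enumerate}
\item $u^*\kappa$ has the divisor of a monic polynomial $B$ of degree at most $d$, with all roots in $\D \setminus \{0\}$,
\item the entries of $w(u)$ lie in $\Hardy^2[1/B]$.
\end{enumerate}
A \emph{variation} of $u$ is a holomorphic section $W$ of $u^*T_Z$ such that the entries of $dw(W)$ lie in $\Hardy^2[1/B]$. A dot will denote $\partial/\partial\tau$ at $\tau = 0$.

\begin{lemma} \label{lem:family}
Every variation $W$ of $u$ equals $\dot{u}$ for a holomorphic family of discs $u_\tau$ with $u_0 = u$. The polynomials $B_\tau$, and the boundary values of $w(u_\tau)$ in $L^2$, depend holomorphically on $\tau$.
\end{lemma}
\begin{proof}
Let $\D' \Subset \D$ be a disc containing the roots of $B$. A neighborhood of $Z$ in $\C^m$ retracts holomorphically onto $Z$. Retracting $u + \tau W$ gives a family $v_\tau: \D' \to Z$ with $v_0 = u$ and $\dot{v} = W$. Let $B_\tau$ be the monic polynomial with the divisor of $v_\tau^*\kappa$. By Weierstrass division,
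\[ B_\tau^k \, w(v_\tau) \, = \, P_\tau + B_\tau^{2k} h_\tau, \]
where $P_\tau$ is a vector of polynomials of degree less than $2k \deg B$. This identity and its derivative at $\tau = 0$ show that $h_0$ and $\dot{h}$ extend to $\D$, with entries in $\Hardy^2$. We define $u_\tau$ by
\[ w(u_\tau) \, = \, B_\tau^{-k} P_\tau + B_\tau^k \, (h_0 + \tau \dot{h}). \]
Lemma \ref{lem:local}, applied to $(z,\tau) \mapsto v_\tau(z)$, shows that this is a holomorphic family of maps to $Z$ with divisors $B_\tau$.
\end{proof}

Fix $(x_0,\xi_0) \in \C^{2n}$. For a disc $u$ and a number $s \in \C^*$, we define the energy
\begin{equation} \label{eq:energy} \mathcal{E}(u,s) \, = \, 1 - \log |B(0)|^2 + \oint \big( |x|^2 + |s\xi|^2 \big) + |x(0) - x_0|^2 + |s\xi(0) - \xi_0|^2, \end{equation}
where $(x,\xi) = w(u)$. Every term is nonnegative.

\begin{lemma} \label{lem:transport}
For any disc $u_*$ and $0 < |s_*| \leq 1$, there are a disc $u$ and a number $s$ with $|s| = 1$ such that $\mathcal{E}(u,s) \leq e^3 \, \mathcal{E}(u_*,s_*)$.
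\end{lemma}
\begin{proof}
Choose $\epsilon > 0$ with $-\epsilon \log |s_*| \leq 1$. We minimize
\[ \Psi(u,s) \, = \, \log \mathcal{E}(u,s) - 2|s|^2 - \epsilon \log |s| \]
over all discs $u$ and all $0 < |s| \leq 1$. It suffices to show that the minimum is attained, and only where $|s| = 1$.

\smallskip

Along a minimizing sequence $(u_i,s_i)$, the energy is bounded, and $|s_i|$ and $|B_i(0)|$ are bounded away from zero. Let $b_i$ be the Blaschke product with the zeros of $B_i$. Then $b_i^k w(u_i)$ is bounded in $\Hardy^2$. Passing to a subsequence, we assume that these vectors converge weakly, and that $s_i$ and the roots of $B_i$ converge. The holomorphic functions $g_j(u_i)$ converge locally uniformly outside a finite set, hence on all of $\D$ by the maximum principle. So $u_i$ converges to a map $u: \D \to Z$. By Hurwitz's theorem, the zeros of $u^*\kappa$ are the limit roots which lie in $\D$. Thus $u$ is a disc. Limit roots on the unit circle do not contribute to $\log |B(0)|$, and the norm of $\Hardy^2$ is weakly lower semicontinuous. Hence the limit $(u,s)$ is a minimizer.

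\smallskip

Next, we compute the first variation at $u$, with $s$ fixed. Put $\theta = \xi \cdot dx$. For a family as in Lemma \ref{lem:family}, equation \eqref{eq:transition} shows that $\theta(W) + \dot{B}/B$ is holomorphic on $\D$. It therefore lies in $\Hardy^1$. The function $\dot{B}/B$ is holomorphic outside $\D$ and vanishes at infinity, so its mean value is zero. Consequently
\[ \dot{B}(0)/B(0) \, = \, \oint \theta(W) \, - \, \theta(W)(0). \]
The vanishing of $\dot{\mathcal{E}}$ now says that, for all variations $W$,
\begin{equation} \label{eq:stationary} \oint \beta(W) \, = \, \beta_0(W(0)), \end{equation}
where the covector $\beta$ on the unit circle and the covector $\beta_0$ at $u(0)$ are
\[ \beta \, = \, -\theta + \overline{x} \cdot dx + |s|^2 \, \overline{\xi} \cdot d\xi, \qquad \beta_0 \, = \, -\theta - \overline{(x - x_0)} \cdot dx - s \, \overline{(s\xi - \xi_0)} \cdot d\xi. \]
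By Lemma \ref{lem:local}, we may take $dw(W) = B^k h$ with $h$ any vector of polynomials. Then \eqref{eq:stationary} shows that $B^k \beta$ extends to $\D$ with entries in $\Hardy^2$, and that $\beta(0) = \beta_0$. More generally, take variations for which $dw(W)$ is rational. By Lemma \ref{lem:local} and interpolation, their jets of any finite order at the roots of $B$ can be prescribed. Equation \eqref{eq:stationary} says that the residues of $\beta(W) \, dz/z$ at these roots sum to zero. It follows that $\beta$ is a holomorphic section of $u^*T_Z^*$.

\smallskip

Finally, suppose that $|s| < 1$. The symplectic form turns $\beta$ into a variation $W = (\dot{x},\dot{\xi})$, defined by $\dot{\xi} \cdot dx - \dot{x} \cdot d\xi = \beta$. Let $u_\tau$ be a family tangent to $W$, and let $s_\tau = e^\tau s$. The contribution of $\theta$ cancels against $\dot{s} = s$, and the derivative of $(x,s\xi)$ is
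\[ s \, \big( -\overline{s\xi}, \ \overline{x} \, \big) \quad \text{on the unit circle}, \qquad s \, \big( \, \overline{s\xi - \xi_0}, \ -\overline{(x - x_0)} \, \big) \quad \text{at } 0. \]
The function $\log |B_\tau(0)|^2$ is harmonic in $\tau$. Hence \eqref{eq:energy} gives $\partial_\tau \partial_{\bar{\tau}} \mathcal{E} \leq |s|^2 \mathcal{E}$ at $\tau = 0$, and
\[ \partial_\tau \partial_{\bar{\tau}} \Psi \, \leq \, |s|^2 - 2|s|^2 \, < \, 0. \]
This is impossible at a minimum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Suppose that $f: \P^1 \to X$ is not free, and let $d = \deg f^*L$. Choose the chart $V$ and the coordinate $z$ on $\P^1$ so that $f(0), f(\infty) \in V$. The bundle $f^*T^*X$ has a summand of positive degree. So it has a section $\varphi$ with $\varphi(\infty) = 0$ and $\varphi(0) \neq 0$. Let $\zeta: \C \to Z$ be an algebraic lift of $f|_\C$. For large $r$, put $x_0 = f(0)$ and $\xi_0 = r\varphi(0)$, and consider the disc
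\[ u_*(z) \, = \, \zeta(rz) + s_*^{-1} r \, \varphi(rz). \]
Its polynomial $B$ has $d$ roots of size comparable to $1/r$. On the unit circle, $f(rz)$ and $r\varphi(rz)$ are bounded in $\C^n$ independently of $r$. Taking $s_*$ small in terms of $r$, we get $\mathcal{E}(u_*,s_*) \leq C \log r$. Here and below, constants do not depend on $r$. Lemma \ref{lem:transport} gives a pair $(u,s)$ with $|s| = 1$ and $\mathcal{E}(u,s) \leq C \log r$.

Choose $\ell$ such that $|g_j|^{1/\ell} \leq C(1 + |w|^2)$ for all $j$. The function $|g_j(u)|^{1/\ell}$ is subharmonic on $\D$, so
\[ |g_j(u(0))|^{1/\ell} \, \leq \, C \oint (1 + |w(u)|^2) \, \leq \, C \log r. \]
Also $|x(0)|^2 \leq C \log r$. Since $Z|_V$ is closed in $Z \times V$, the entries of $\xi$ are polynomials in $x$ and the $g_j$. Therefore $|\xi(0)|$ is bounded by a power of $\log r$. On the other hand, the last term of \eqref{eq:energy} gives $|\xi(0)| \geq r|\varphi(0)| - C\sqrt{\log r}$. These bounds are incompatible for large $r$.
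\end{proof}

Theorem \ref{thm:JL} concerns the complex structure only. The estimate \eqref{eq:compare} transfers it to the metric.

\begin{proposition} \label{prop:homogeneous}
If $U$ is tame and $\mu$ is an isomorphism, then $X$ is a flag manifold with an invariant K\"ahler metric.
\end{proposition}
\begin{proof}
The variety $Z \simeq U$ is affine, and $\mu(p,\cdot)$ identifies $\overline{X} \setminus H_p$ with an affine space. By conjugation, $X \setminus H_p \simeq \C^n$. So $X$ is rational, and it is convex by Proposition \ref{prop:free}. By Theorem \ref{thm:JL}, $X$ is a rational homogeneous space. The identity component of its automorphism group is semisimple, and any maximal compact subgroup acts transitively.

Let $\mathcal{P}$ be the space of holomorphic functions on $Z$ which are affine on the fibers. The linear part of $\psi \in \mathcal{P}$ is a holomorphic vector field $v$. Every $v$ arises in this way, because $H^1(X,\mathcal{O}_X) = 0$. Locally, $\psi \circ \varsigma$ is the sum of $v(\log K(x,x))$ and a holomorphic function. Hence $v$ is the $(1,0)$-gradient of $\psi \circ \varsigma$.

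By Liouville's theorem on the fibers of $Z$, the map $\mu$ identifies $\mathcal{P}$ with the holomorphic functions on $U$ which are $O(1 + |d_xD|)$. By \eqref{eq:compare}, this space is preserved by $\psi(x,y) \mapsto \overline{\psi(y,x)}$. That involution conjugates the restriction to $\Delta$, which is $\psi \circ \varsigma$. So the real and imaginary parts of $\psi \circ \varsigma$ have holomorphic gradients, and are therefore Hamiltonians of Killing fields. Thus the holomorphic Killing fields span all holomorphic vector fields over $\C$. The identity component of the isometry group is then a maximal compact subgroup, and it acts transitively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Tasaki's theorem \cite{Tasaki} says that 2 implies 1. Conversely, assume 1. By Example \ref{ex:tame} and Propositions \ref{prop:iso} and \ref{prop:homogeneous}, $X$ is a flag manifold with an invariant K\"ahler metric. By Theorem \ref{thm:flag}, it is a Hermitian symmetric space. It is of compact type because it is compact and simply connected.
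\end{proof}

For Einstein metrics, the degree computation in Proposition \ref{prop:iso} can be replaced by simple connectedness.

\begin{corollary} \label{cor:KE}
Suppose that the metric induced by $\iota$ is Einstein. Then it is homogeneous if and only if the pairs $(X,H_p)$, $p \in X$, form a topologically locally trivial family.
\end{corollary}
\begin{proof}
A transitive group of holomorphic isometries trivializes the family locally. Conversely, local triviality makes $U$ tame, with $E$ the identity. So $\mu$ is finite by Proposition \ref{prop:finite}. The polarized Einstein equation shows that $\det(\partial_x \partial_y \log K)$ has no zeros on $U$, see \cite[Lemma 2.1]{Lee}. That is, $\mu$ is \'etale. By Hulin's theorem \cite{Hulin} the Einstein constant is positive, so $X$ and $Z$ are simply connected. Hence $\mu$ is an isomorphism, and Proposition \ref{prop:homogeneous} applies.
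\end{proof}

\small
\begin{thebibliography}{LMZ17}

\bibitem[Ber97]{Berceanu} S.~Berceanu. Coherent states and geodesics: cut locus and conjugate locus. \emph{J. Geom. Phys.}, 21:149--168, 1997.

\bibitem[Bes87]{Besse} A.~L. Besse. \emph{Einstein Manifolds}. Springer, 1987.

\bibitem[Cal53]{Calabi} E.~Calabi. Isometric imbedding of complex manifolds. \emph{Ann. of Math.}, 58:1--23, 1953.

\bibitem[Don02]{Donaldson} S.~K. Donaldson. Holomorphic discs and the complex Monge--Amp\`ere equation. \emph{J. Symplectic Geom.}, 1:171--196, 2002.

\bibitem[Gin86]{Ginzburg} V.~Ginzburg. Characteristic varieties and vanishing cycles. \emph{Invent. Math.}, 84:327--402, 1986.

\bibitem[Gro89]{Gromov} M.~Gromov. Oka's principle for holomorphic sections of elliptic bundles. \emph{J. Amer. Math. Soc.}, 2:851--897, 1989.

\bibitem[GW20]{GW} D.~Greb and M.~L. Wong. Canonical complex extensions of K\"ahler manifolds. \emph{J. London Math. Soc.}, 101:786--827, 2020.

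\bibitem[HP24]{HP} A.~H\"oring and T.~Peternell. Stein complements in compact K\"ahler manifolds. \emph{Math. Ann.}, 390, 2024.

\bibitem[Hul00]{Hulin} D.~Hulin. K\"ahler--Einstein metrics and projective embeddings. \emph{J. Geom. Anal.}, 10:525--528, 2000.

\bibitem[JL26]{JL} T.~Jiang and J.~Li. Homogeneity of convex rationally connected varieties. arXiv:2612.40929.

\bibitem[KN69]{KN} S.~Kobayashi and K.~Nomizu. \emph{Foundations of Differential Geometry}, volume II. Interscience, 1969.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira. \emph{Sheaves on Manifolds}. Springer, 1990.

\bibitem[Lee26]{Lee} C.-H. Lee. Projectively induced K\"ahler--Einstein metrics on compact threefolds. arXiv:2612.40889.

\bibitem[Lem81]{Lempert} L.~Lempert. La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule. \emph{Bull. Soc. Math. France}, 109:427--474, 1981.

\bibitem[LMZ17]{LMZ} A.~Loi, R.~Mossa, and F.~Zuddas. Bochner coordinates on flag manifolds. arXiv:1702.04152.

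\bibitem[Mas07]{Massey} D.~B. Massey. Vanishing cycles and Thom's $a_f$ condition. \emph{Bull. London Math. Soc.}, 39:591--602, 2007.

\bibitem[Pol93]{Poletsky} E.~A. Poletsky. Holomorphic currents. \emph{Indiana Univ. Math. J.}, 42:85--144, 1993.

\bibitem[Sak96]{Sakai} T.~Sakai. \emph{Riemannian Geometry}. American Mathematical Society, 1996.

\bibitem[Tas85]{Tasaki} H.~Tasaki. The cut locus and the diastasis of a Hermitian symmetric space of compact type. \emph{Osaka J. Math.}, 22:863--870, 1985.

\bibitem[Won67]{Wong} Y.-C. Wong. Differential geometry of Grassmann manifolds. \emph{Proc. Nat. Acad. Sci. U.S.A.}, 57:589--594, 1967.

\end{thebibliography}

\end{document}
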